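\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Trans}{\mathrm{Trans}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{A short proof of the Voronoi staple criterion for Veech groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edwards, Sanderson and Schmidt showed that a matrix lies in the Veech group of a translation surface exactly when it carries a finite set of oriented saddle connection pairs, the marked Voronoi staples, to such pairs on the canonical surface of the stratum. We give a short proof of their criterion. It rests on two elementary lemmas about empty disks, and it writes down the required affine map without reconstructing the surface from its Voronoi cells.

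We also include brief proofs of their results on Dirichlet domains, so that the theorems behind their algorithm for computing Veech groups are all proved here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

The affine symmetries of a translation surface govern much of the dynamics of its straight line flows, as Veech \cite{Veech} discovered in the 1980s. Their linear parts form the Veech group. This group is easy to define, but deciding whether a given matrix belongs to it means deciding whether two translation surfaces are equivalent.

\subsection{Computing Veech groups}
General methods for finding the group are due to Bowman \cite{Bowman}, Broughton--Judge \cite{BroughtonJudge} and Mukamel \cite{Mukamel}, among others, and Schmith\"usen \cite{Schmithusen} treated square-tiled surfaces. We are concerned with the method of Edwards, Sanderson and Schmidt \cite{ESS}, which grew out of the dissertation \cite{Edwards}. Sanderson \cite{Sanderson} later used it to construct lattice surfaces with a prescribed Veech group.

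\subsection{The membership criterion}
In \cite{ESS} the saddle connections of a surface are recorded on a union of infinite cones $\cO$ that depends only on the stratum. Each is paired with its reverse. The finitely many pairs dual to Voronoi edges are the \emph{Voronoi staples}. The main theorem, \cite[Proposition~17]{ESS}, says that $A\in\SL_2\mathbb R$ is in the Veech group if and only if some affine automorphism of $\cO$ with linear part $A$ takes every staple to one of the recorded pairs. This is our Theorem~\ref{t:criterion}.

\subsection{A shorter proof}
We use one function on the set of directions at the singularities: the length $r(u)$ for which the separatrix in direction $u$ remains a shortest path to the singular set. It is also the radius of the largest empty disk that touches the singularity and has its center in direction $u$. The area of the surface is $\frac12\int r^2$.

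Two neighboring singularities on the boundary of an empty disk are joined by a staple. Suppose that the staples of $X$ are saddle connections of $Y$. This one fact then gives $r_Y\le r_X$, so that equal areas force $r_Y=r_X$. The same fact shows that matching points with equal polar coordinates is a well-defined map $X\to Y$. This map is the desired equivalence, see Theorem~\ref{t:compare}.

\subsection{Relation to earlier work}
The idea of turning an inclusion of Voronoi cells into an equality by comparing areas is that of \cite{ESS}, and we keep it. What we remove is the theory on which it rests there. That paper reassembles the surface from its cells (Proposition~7) and covers disks by successive generations of reflected triangles (Proposition~9). It then uses the classification of geodesics on a cone to express the cells as intersections of half-spaces (Lemma~4, Propositions~12 and~14), and shows that the staples determine the surface (Theorem~16). Here Lemmas~\ref{l:disk} and~\ref{l:neighbor} and the formula for $r$ replace these steps, and the last of them becomes a corollary. We use no result of \cite{ESS}, and we know of no proof of the criterion other than that of \cite{Edwards,ESS}.

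Our tools are classical. Empty disks, and the device of sliding one along a bisector, go back to Delaunay \cite{Delaunay}. For flat surfaces see Masur--Smillie \cite{MasurSmillie} and Bobenko--Springborn \cite{BS}. In their language the staples are the Delaunay edges, but we do not need the theorem that these edges tessellate the surface. The function $r$ is the distance to the cut locus, familiar from Riemannian geometry.

\subsection{Dirichlet domains}
The algorithm of \cite{ESS} also needs a stopping test. Section~\ref{s:dirichlet} proves it by essentially the original argument, which was already short.

\section{Background}\label{s:back}

\subsection{Translation surfaces} See \cite{Wright} for an introduction.

\subsubsection{Surfaces and Veech groups}
A translation surface $X=(X,\omega)$ has an atlas with translations as transition maps, away from a finite set $\Sigma$ of singularities. It lies in the stratum $\mathcal H(d_1,\dots,d_n)$ if the cone angles at these are $2\pi(d_i+1)$. We allow $d_i=0$. An affine diffeomorphism is a homeomorphism that matches singular sets and is affine in the charts, with a constant linear part. It is a \emph{translation equivalence} if that linear part is the identity. The \emph{Veech group} $\SL(X,\omega)\subset \SL_2\mathbb R$ consists of the linear parts of the orientation-preserving affine diffeomorphisms of $X$. Post-composing the charts with $A\in\SL_2\mathbb R$ gives a surface $A\cdot X$ with the same underlying set and the same area.

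\medskip\noindent
{\bf Convention.} The surfaces $X$ and $Y$ are compact, connected and without boundary, and their singular sets are not empty.

\subsubsection{Straight paths}
A \emph{separatrix} is a straight path that leaves a singularity and stops if it meets one. In that case it is a \emph{saddle connection} $s$, and $s'$ denotes its reverse. There are only finitely many saddle connections of length below any given bound \cite[Proposition~3.1]{Vorobets}.

Each regular point has a shortest path to $\Sigma$, and every such path is straight. The point lies in a Voronoi 2-cell, 1-cell or 0-cell according as it has one, two, or more of them.

A \emph{local translation} is a map between sets of regular points that is a translation in the charts. Two local translations on a connected open set that agree at one point agree everywhere.

\subsection{The canonical surface}
The notions in this subsection are from \cite{ESS}.

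\subsubsection{Cones}
The \emph{canonical surface} $\cO$ of $\mathcal H(d_1,\dots,d_n)$ is the disjoint union of the cones $(\mathbb C,z^{d_i}dz)$. We write $0$ for the origin of whichever cone is under discussion, and $|z|$ for the flat distance from $z$ to it. Points have polar coordinates $z=tu$, where $t\ge0$ and $u$ lies in the union $U$ of the unit circles. The angle $\angle(z,w)$ is measured along $U$, and is infinite for points of different cones. The flat coordinate identifies a sector of angle less than $2\pi$ with a sector of the plane, and we use plane geometry in such sectors.

Let $\Trans(\cO)$ be the group of translation equivalences of $\cO$. The flat coordinate makes each cone a covering of the plane branched only over $0$. Hence each $A\in\SL_2\mathbb R$ lifts to an affine automorphism $f_A$ of $\cO$. The automorphisms with linear part $A$ are the maps $\tau f_A$ with $\tau\in\Trans(\cO)$, and they commute with the dilations $z\mapsto tz$.

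\subsubsection{Marked segments}
A \emph{framing} of $X$ is a translation equivalence from a neighborhood of the origins of $\cO$ onto a neighborhood of $\Sigma$, taken up to shrinking. Framings exist, and any two differ by an element of $\Trans(\cO)$.

A framing assigns a separatrix to each $u\in U$. Let $\exp_X(tu)$ be the point at length $t$ along this separatrix, if it is that long. The map $\exp_X$ is a local translation near each point that it sends to a regular point.

If the separatrix of $u$ is a saddle connection $s$ of length $t$, we call $\hat s=tu$ its \emph{tip}. The marked segment of $s$ is $[0,\hat s]$, and we identify it with its tip. A bounded subset of $\cO$ contains only finitely many tips. The set of all \emph{orientation pairs} $\{\hat s,\hat s'\}$ is denoted by $\hM(X)$.

\section{Empty disks, staples and the membership criterion}\label{s:main}

All surfaces in this section are framed.

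\subsection{Empty disks}

\begin{Def}
Let $V_X\subset\cO$ consist of the origins and those $z$ for which $\exp_X(z)$ is defined and at distance $|z|$ from $\Sigma$. For $z\ne0$, let $D(z)$ be the open Euclidean disk with center $z$ and radius $|z|$, inside the half-plane $\angle(\,\cdot\,,z)<\pi/2$.
\end{Def}

The map $\exp_X\colon V_X\to X$ is continuous and onto. The points of $V_X$ over a regular point $x$ correspond bijectively to the shortest paths from $x$ to $\Sigma$. Only the origins lie over $\Sigma$.

Suppose that a tip $\hat s$ lies on $\partial D(z)$. Let $\alpha\in(-\pi/2,\pi/2)$ be the signed angle at $\hat s$ from the chord $[\hat s,0]$ to the radius $[\hat s,z]$. Define $z^s\in\cO$ to be the point with $|z^s|=|z|$ whose direction is at signed angle $\alpha$ from that of $\hat s'$. Note that \emph{$z^s$ depends only on the three points $z,\hat s,\hat s'$ of $\cO$}.

\begin{Lem}\label{l:disk}
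Let $z\ne0$.
\begin{enumerate}
\item[(a)] We have $z\in V_X$ if and only if $D(z)$ contains no tip.
\item[(b)] If $z\in V_X$, the other points of $V_X$ over $x=\exp_X(z)$ are the $z^s$, one for each tip $\hat s$ on $\partial D(z)$. The cyclic order of $0$ and these tips on the circle is the cyclic order of the corresponding shortest paths about $x$.
\end{enumerate}
\end{Lem}

\begin{proof}
The disk is swept out by its chords from $0$, and also by its radii.

If $D(z)$ contains no tip, then following the chords shows that $\exp_X$ is a local translation from $D(z)$ into $X\setminus\Sigma$. Following the radii, no straight path from $\exp_X(z)$ of length less than $|z|$ meets $\Sigma$. Thus $z\in V_X$.

Conversely, let $z\in V_X$. The straight paths from $x$ of length less than $|z|$ avoid $\Sigma$, so they define a local translation $\varphi\colon D(z)\to X\setminus\Sigma$ with $\varphi(z)=x$. Being $1$-Lipschitz, $\varphi$ extends continuously to $\overline{D(z)}$. It agrees with $\exp_X$ on the radius $[0,z]$, hence on the part of $D(z)$ near $0$, hence along every chord from $0$. So $\varphi=\exp_X$ on $\overline{D(z)}$, and $D(z)$ contains no tip.

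The shortest paths from $x$ to $\Sigma$ are now the images of the radii that end at $0$ or at a tip, in the same cyclic order. For a tip $\hat s$, the map $\varphi$ takes the chord $[\hat s,0]$ to $s'$ and preserves the angle $\alpha$. Hence it takes $[\hat s,z]$ to the path that corresponds to $z^s$.
\end{proof}

\subsection{Voronoi staples}

\begin{Def}\label{d:staple}
The pair $\{\hat s,\hat s'\}$ is a \emph{marked Voronoi staple} if some closed disk $\overline{D(z)}$ has $\hat s$ on its boundary and contains no other tip. The set of these pairs is denoted by $\hS(X)$.
\end{Def}

\begin{Rmk}
These are the marked staples of \cite[Definition~15]{ESS}. By Lemma~\ref{l:disk}, the points of $V_X$ whose circles carry no tip map bijectively to the union of the Voronoi 2-cells. The inverse is the embedding $\iota$ used there. The centers $z$ in Definition~\ref{d:staple} are exactly the points of $V_X$ over Voronoi 1-cells. Near such a $z$ no other tip enters the disks, so $V_X$ is locally the half-plane $|w|\le|w-\hat s|$. Thus the Voronoi edge through $z$ lies on the perpendicular bisector of $[0,\hat s]$, which is how \cite{ESS} attach a staple to an edge.
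\end{Rmk}

Call a tip on $\partial D(z)$ \emph{adjacent to $0$} if one of the two open arcs between it and $0$ carries no tip.

\begin{Lem}\label{l:neighbor}
If $z\in V_X$ and $\hat s\in\partial D(z)$ is adjacent to $0$, then $\{\hat s,\hat s'\}\in\hS(X)$.
\end{Lem}

\begin{proof}
Move $z$ slightly along the perpendicular bisector of $[0,\hat s]$, toward the side of the arc without tips, to a point $w$. Then $\hat s\in\partial D(w)$. Since tips do not accumulate, every tip in $\overline{D(w)}$ lies in $\overline{D(z)}$, and so on $\partial D(z)$. A tip $p\ne\hat s$ on $\partial D(z)$ lies on the other arc, where
\[
|p-w|^2-|w|^2=2\langle p,z-w\rangle>0 .
\]
Hence $\hat s$ is the only tip in $\overline{D(w)}$.
\end{proof}

\subsection{The cut distance}
For $u\in U$, let $r_X(u)=\sup\{t\mid tu\in V_X\}$. This is at most the diameter of $X$.

\begin{Lem}\label{l:area}
The function $r_X$ is positive and continuous, and $V_X$ is the compact set $\{tu\mid 0\le t\le r_X(u)\}$. Each circle $\partial D(r_X(u)u)$ carries a tip, and
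\[
\area(X)=\frac12\int_U r_X(u)^2\,du .
\]
\end{Lem}

\begin{proof}
A tip $\hat s$ lies in $D(tu)$ exactly when $\angle(u,\hat s)<\pi/2$ and $2t\cos\angle(u,\hat s)>|\hat s|$. Lemma~\ref{l:disk}(a) therefore gives the description of $V_X$, with
\[
r_X(u)=\inf_{\angle(u,\hat s)<\pi/2}\ \frac{|\hat s|}{2\cos\angle(u,\hat s)} .
\]
Only the finitely many tips with $|\hat s|\le2\operatorname{diam}X$ matter. So the infimum is attained, and it is positive and continuous in $u$.

For $0<t<r_X(u)$ the circle $\partial D(tu)$ carries no tip. By Lemma~\ref{l:disk}(b), $\exp_X$ is injective on the set of these points $tu$. The rest of $V_X$ has measure zero, and $\exp_X$ is onto and locally preserves area. Hence $\area(X)=\area(V_X)$, which we compute in polar coordinates.
\end{proof}

\subsection{Comparing two surfaces}

\begin{Thm}\label{t:compare}
Let $X$ and $Y$ lie in the same stratum, and suppose that $\hS(X)\subset\hM(Y)$. Then $\area(Y)\le\area(X)$. If equality holds, then $X$ and $Y$ are translation equivalent.
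\end{Thm}

\begin{proof}
Fix $u\in U$. The circle $\partial D(r_X(u)u)$ carries a tip of $X$, and hence one adjacent to $0$. By Lemma~\ref{l:neighbor} and the hypothesis, this is also a tip of $Y$. It lies in $D(tu)$ for all $t>r_X(u)$, so $r_Y(u)\le r_X(u)$ by Lemma~\ref{l:disk}(a). Lemma~\ref{l:area} gives the inequality of areas.

Suppose that the areas are equal. Then the continuous functions $r_X$ and $r_Y$ coincide, so $V_X=V_Y=:V$. Let $z_1,\dots,z_k$ be the points of $V$ over a regular point $x\in X$, listed in the cyclic order of their paths about $x$. For $j<k$, Lemma~\ref{l:disk}(b) gives $z_{j+1}=z_j^s$, where $\hat s\in\partial D(z_j)$ is adjacent to $0$. Again $\{\hat s,\hat s'\}$ is an orientation pair of $Y$, so $z_j^s$ is the same point whether formed for $X$ or for $Y$. Lemma~\ref{l:disk}(b), applied to $Y$, yields $\exp_Y(z_{j+1})=\exp_Y(z_j)$. We can therefore define
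\[
F\colon X\to Y,\qquad F(\exp_X z)=\exp_Y z\quad(z\in V).
\]

Near $\Sigma$, the map $F$ is the translation equivalence given by the two framings. Near $x$, each $z_j$ gives a local translation $\exp_Y\circ\exp_X^{-1}$. These all send $x$ to $F(x)$, so they agree near $x$. They agree there with $F$, since by compactness any point of $V$ over a point close to $x$ is close to some $z_j$. Thus $F$ is a local homeomorphism of compact connected surfaces, and hence a covering. A singularity of $Y$ has just one preimage, so $F$ is a translation equivalence.
\end{proof}

\begin{Cor}[{\cite[Theorem~16]{ESS}}]
Surfaces $X$ and $Y$ of one stratum are translation equivalent if and only if $\hS(X)$ and $\hS(Y)$ lie in the same $\Trans(\cO)$-orbit.
\end{Cor}

\begin{proof}
An equivalence carries a framing to a framing, and framings differ by $\Trans(\cO)$. Conversely, change a framing so that $\hS(X)=\hS(Y)$. Theorem~\ref{t:compare} applies in both directions, so the areas are equal and the surfaces are equivalent.
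\end{proof}

\subsection{Membership criterion}

\begin{Thm}[{\cite[Proposition~17]{ESS}}]\label{t:criterion}
A matrix $A\in\SL_2\mathbb R$ lies in $\SL(X,\omega)$ if and only if there is a $\tau\in\Trans(\cO)$ with $\tau f_A(\hS(X))\subset\hM(X)$.
\end{Thm}

\begin{proof}
($\Rightarrow$) Let $g$ be an affine diffeomorphism of $X$ with linear part $A$. Read in the framing, $g$ is defined near the origins of $\cO$, and it extends by dilations to an affine automorphism $\tau f_A$. Since $g$ permutes the saddle connections and commutes with reversal, $\tau f_A$ preserves $\hM(X)$.

($\Leftarrow$) Put $f=\tau f_A$ and $Y=A^{-1}\cdot X$. Near the origins, $\exp_X\circ f$ is a map into $Y$ with linear part $A^{-1}A=I$. Use it as the framing of $Y$. The two surfaces have the same separatrices, so $\exp_Y=\exp_X\circ f$ and
\[
\hM(Y)=f^{-1}(\hM(X))\supset\hS(X).
\]
As $\area(Y)=\area(X)$, Theorem~\ref{t:compare} gives a translation equivalence $X\to A^{-1}\cdot X$. This is an affine diffeomorphism of $X$ with linear part $A$.
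\end{proof}

A staple is a chord of a disk of radius at most $\operatorname{diam}X$, so $\hS(X)$ is finite. Let $\ell$ be the greatest length of a staple, and let $\mathcal P_r$ be the finite set of orientation pairs of length at most $r$.

\begin{Cor}[{\cite[Corollary~20]{ESS}}]\label{c:bounds}
Suppose that the singular values of $A\in\SL_2\mathbb R$ are at most $\nu$. Then $A\in\SL(X,\omega)$ if and only if $\tau f_A(\hS(X))\subset\mathcal P_{\nu\ell}$ for some $\tau\in\Trans(\cO)$.
\end{Cor}

\begin{proof}
We have $|\tau f_A(z)|\le\nu|z|$ for all $z\in\cO$.
\end{proof}

\begin{Eg}
For the square torus with one removable singularity, the tips are the primitive integer vectors, $V_X=[-\frac12,\frac12]^2$, and the staples are $\{\pm e_1\}$ and $\{\pm e_2\}$. The criterion asks that both columns of $A$ be primitive, and so returns $\SL_2\mathbb Z$. The matrix $\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$, of determinant $2$, also has primitive columns. Its inverse takes $X$ to a torus $Y$ of half the area with $\hS(X)\subset\hM(Y)$. Thus the inequality in Theorem~\ref{t:compare} can be strict.
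\end{Eg}

\section{Dirichlet domains from elements of bounded norm}\label{s:dirichlet}

\noindent
{\bf Convention.} Here $\Gamma\subset\mathrm{PSL}_2\mathbb R$ is a Fuchsian group in which the stabilizer of $i\in\mathbb H$ is trivial. Hyperbolic distance and area are denoted by $d$ and $\mu$.

\subsection{Agreement within a ball}
For $S\subset\Gamma$, put
\[
\Omega(S)=\{z\in\mathbb H\mid d(z,i)\le d(z,A\cdot i)\text{ for all }A\in S\}.
\]
When $S$ is a subgroup, this is its Dirichlet domain, whose area is that of $S\backslash\mathbb H$; see \cite[Chapter~3]{Katok}. For $a\ge\sqrt2$, let $\Gamma^a$ be the set of elements of Frobenius norm $\|A\|\le a$. Let $\nu(a)\ge1$ solve $\nu^2+\nu^{-2}=a^2$, and let $B_a$ be the ball about $i$ of radius $\log\nu(a)$.

\begin{Prop}[{\cite[Proposition~25]{ESS}}]\label{p:ball}
For every $a\ge\sqrt2$ we have $\Omega(\Gamma)\cap B_a=\Omega(\Gamma^a)\cap B_a$.
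\end{Prop}

\begin{proof}
Write $A=K\operatorname{diag}(\lambda,\lambda^{-1})K'$ with rotations $K,K'$ and $\lambda\ge1$. Then $\lambda=\nu(\|A\|)$ and $d(i,A\cdot i)=2\log\lambda$. The function $\nu$ is increasing. So for $\|A\|>a$ and $z\in B_a$,
\[
d(z,A\cdot i)\ge d(i,A\cdot i)-d(z,i)>\log\nu(a)\ge d(z,i).
\]
The elements outside $\Gamma^a$ therefore impose no condition on $z$.
\end{proof}

\subsection{A test for generation}

\begin{Thm}[{\cite[Theorem~26]{ESS}}]\label{t:stop}
If $\mu(\Omega(\Gamma^a))<2\,\mu(\Omega(\Gamma^a)\cap B_a)$, then $\Gamma$ is a lattice and $\Gamma^a$ generates it.
\end{Thm}

\begin{proof}
Let $G$ be the subgroup generated by $\Gamma^a$. By Proposition~\ref{p:ball},
\[
\mu(\Omega(G))\le\mu(\Omega(\Gamma^a))<2\,\mu(\Omega(\Gamma)\cap B_a)\le2\,\mu(\Omega(\Gamma)).
\]
The third term is finite, so $G$ has finite covolume. Since $\mu(\Omega(G))=[\Gamma:G]\,\mu(\Omega(\Gamma))$, the index is less than $2$, and $G=\Gamma$.
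\end{proof}

Corollary~\ref{c:bounds} with $\nu=\nu(a)$ is a finite membership test for matrices of norm at most $a$, and Theorem~\ref{t:stop} certifies that enough elements have been found. These are the two steps of the algorithm in \cite[Section~5]{ESS}.

\end{document}
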